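\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}[section]

\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{{\rm div\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of sharp solvability]{SDEs with critical distributional drifts:\\ a short proof of sharp solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kinzebulatov and Vafadar constructed a Feller diffusion whose drift is the sum of a form-bounded vector field, with form-bound $\delta<4$, and a divergence-free distribution in ${\rm BMO}^{-1}$. We give a short proof of their theorem. The three De Giorgi iterations of the original proof are replaced by one differential inequality for the entropy and a moment of the transition density, and by one logarithmic estimate for the resolvent. The argument also gives more. The two parts of the drift may be regularized in any order, the assertions that required $\delta<1$ hold for all $\delta<4$, and the SDE has a weak solution for every initial distribution.
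\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider, in dimension $d\geq3$, the stochastic differential equation (SDE)
\begin{equation}
\label{sde}
X_t=x-\int_0^t (b+q)(X_s)\,ds+\sqrt2 B_t, \qquad x\in\R^d.
\end{equation}
The vector field $b$ is form-bounded, that is, $|b|^2\leq\delta(-\Delta)+c_\delta$ as quadratic forms. The distribution $q$ is the divergence of an anti-symmetric matrix field $Q$ with entries in ${\rm BMO}$. The model example of $b$ is the attracting Hardy drift $\sqrt\delta\,\frac{d-2}{2}|x|^{-2}x$. For this drift and $q=0$ there is no solution starting at the origin once $\delta>4(\frac{d}{d-2})^2$, see \cite{BFGM}. So $\delta<4$ is the natural dimension-free hypothesis.

The main theorem of Kinzebulatov and Vafadar \cite[Theorem 5.1]{KV} says that, for $\delta<4$, the diffusions with regularized drifts converge to a Feller diffusion that does not depend on the regularization. It also describes in what sense the limit solves \eqref{sde}. The purpose of this paper is to give a simpler proof.

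\subsection{Result}

Theorem \ref{thm} below contains all eight assertions of \cite[Theorem 5.1]{KV}, numbered as there. Four of them come out stronger:

\begin{enumerate}
\item[--] In (\textit{i}), the regularizations of $b$ and $q$ can be removed jointly or in either order. In \cite{KV} the regularization of $q$ is removed first.

\item[--] Stability under weak convergence of the drifts (\textit{ii}) and approximation uniqueness (\textit{vii}) hold for $\delta<4$, and not only for $\delta<1$.

\item[--] In (\textit{iv}), the weak solution exists for $\delta<4$ and for every initial distribution, point masses included. In \cite{KV} one needs $\delta<1$ and an initial density in $L^{2r}$, $r>1$.
\end{enumerate}

Assertions (\textit{v}), (\textit{vi}) and (\textit{viii}) concern the case $q=0$. They are quoted in \cite{KV} from \cite{KS1}, \cite{KM} and \cite{KSS}. We prove them as well. The other theorems of \cite{KV} are not discussed here.

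\subsection{Literature}

1) The only earlier proof of the theorem that we know of is the one in \cite[Sections 9, 12--17]{KV}, which extends \cite{K,KS3}. It runs De Giorgi's iteration in $L^p$ three times: for an embedding estimate, for H\"older continuity and for a local maximum principle. It also uses weighted energy inequalities based on ${\rm BMO}$ multipliers, auxiliary holomorphic semigroups, the Gaussian bound of Qian-Xi \cite{QX} for ${\rm BMO}^{-1}$ drifts, and Gehring's lemma. We need none of these. We keep from \cite{KV} the outer scheme (compactness of resolvents followed by Trotter's theorem), the use of the div-curl lemma, and the short deduction of (\textit{iii}) from (\textit{i}).

2) The ideas of playing the entropy against a moment, and of deriving continuity from an overlap of kernels, are due to Nash \cite{N}. For $q=0$ and $\delta<4$, Nash's entropy and moment bounds were proved by Sem\"enov \cite{S} and Kinzebulatov-Sem\"enov \cite[Section 3]{KS2}, starting from an $L^p\rightarrow L^\infty$ bound. For divergence-free drifts, Feng-Zhao \cite[Section 2.1]{FZ} recently proved the moment bound by differentiating a functional of the same form as our \eqref{Theta}. They start from the bound $Ct^{-d/2}$ on the density, which fails for the Hardy drift. These works are the closest to Section \ref{occ_sect}. The difference is that we treat $b$ and $q$ together, need no preliminary uniform bound on the density, and retain the dissipation term, which then gives all the other estimates. Fisher information was used to control a singular drift by Fournier-Hauray-Mischler \cite{FHM}. Its relation to form-boundedness is noted in the introduction of \cite{KV}.

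3) The logarithmic estimate in Section \ref{holder_sect} is Moser's \cite{Mo}. Turning an overlap into a contraction for a concave distance is a familiar device in the ergodic theory of Markov chains, cf.\,\cite{HMS}. In Section \ref{conv_sect}, the convergence of gradients is proved in the manner of Boccardo-Murat \cite{BM}, and the choice of the exponent $p$ goes back to Kovalenko-Sem\"enov \cite{KoS}. The second moment formula at the end of Section \ref{occ_sect} is used for the same purpose in \cite{HZ,KV}.

4) The parabolic system for the moments of gradients in Appendix \ref{app} is due to Beck-Flandoli-Gubinelli-Maurelli \cite{BFGM}. It was applied to form-bounded drifts in \cite{KSS} and by Luo-Zhao \cite{LZ}. Strong solutions are obtained in \cite{RZ,KM,LZ} by compactness on the Wiener space. We use instead the Alekseev-Gr\"obner formula from the theory of ODEs.

\subsection{Main instruments: entropy, overlap of kernels and uniqueness for the resolvent equation}

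For smooth coefficients, the entropy of the law of $X_t$ does not feel $q$, and $\delta<4$ makes it dissipate a fixed fraction of the Fisher information. This gives one estimate, \eqref{key}, on the Fisher information and a moment of $X_t$, uniformly in the starting point. It implies that the resolvent kernel gives little mass to distant sets and to sets of small measure. Testing the resolvent equation against $1/u$, we find that the kernels of the squared resolvent at nearby points overlap. The H\"older seminorm is then bounded by absorbing a term into the left-hand side. Finally, every limit point of the resolvents solves the limiting elliptic equation, which has at most one solution.

\subsection{Structure of the paper}

\begin{enumerate}[leftmargin=7.5em]
\item[Sections \ref{notations_sect}--\ref{gen_sect}] contain the classical results that we use, the definitions and the theorem.
\item[Section \ref{proof_sect}] deduces (\textit{i})--(\textit{v}) and (\textit{vii}) from three propositions.
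\item[Sections \ref{occ_sect}--\ref{conv_sect}] prove these propositions.
\item[Appendix \ref{app}] proves (\textit{vi}) and (\textit{viii}). Nothing else depends on it.
\end{enumerate}

\section{Notations and auxiliary results}
\label{notations_sect}

\textbf{1.}~We write $\langle f\rangle=\int_{\R^d}f\,dy$ and $\langle f,g\rangle=\langle f\cdot g\rangle$. The $L^p(\R^d)$ norm is $\|\cdot\|_p$, and $U_R$ is the ball of radius $R$ about the origin. The space $C_\infty$ of continuous functions vanishing at infinity carries the $\sup$-norm. The space $\mathbf C$ of continuous paths $\omega:[0,\infty)\rightarrow\R^d$ carries the topology of locally uniform convergence and the filtration $\mathcal B_t=\sigma\{\omega_s:s\leq t\}$.

For a matrix field $Q$ put $(\nabla Q)_j=\sum_i\nabla_iQ_{ij}=\dv(Qe_j)$. If $Q=-Q^\top$ and $q=\nabla Q$, then for smooth $u$
\begin{equation}
\label{anti}
\dv q=0,\qquad q\cdot\nabla u=\dv(Q\nabla u),\qquad Q\nabla u\cdot\nabla u=0.
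\end{equation}

\textbf{2.}~We use two facts about ${\rm BMO}$. If $Q$ has mean zero on $U_1$, then by the John-Nirenberg inequality \cite{JN} the average of $|Q|^s$ over $U_{2^k}$ is at most $C_{d,s}(1+k)^s\|Q\|^s_{\rm BMO}$. Summing over $k\geq0$ gives
\begin{equation}
\label{JN}
\big\langle |Q|^s(1+|y|^2)^{-d}\big\rangle\leq C_{d,s}\|Q\|_{\rm BMO}^s,\qquad 1\leq s<\infty.
\end{equation}
The div-curl lemma \cite{CLMS} says that, for bounded anti-symmetric $Q$,
\begin{equation}
\label{CLMS}
|\langle Q\nabla f,\nabla g\rangle|\leq C_d\|Q\|_{\rm BMO}\|\nabla f\|_2\|\nabla g\|_2,\qquad f,g\in W^{1,2}.
\end{equation}

\textbf{3.}~By a Feller semigroup we mean a strongly continuous semigroup on $C_\infty$ given by probability kernels. We use two standard results.

\begin{theorem}[Trotter; {\cite[Ch.\,IX, \S2.5]{Ka}}]
\label{trotter}
Let $e^{-t\Lambda_n}$ be strongly continuous contraction semigroups on a Banach space. Assume that $(\mu_0+\Lambda_n)^{-1}$ converge strongly for some $\mu_0>0$, and that $\sup_n\|\mu(\mu+\Lambda_n)^{-1}f-f\|\rightarrow0$ as $\mu\rightarrow\infty$ for every $f$. Then $e^{-t\Lambda_n}$ converge strongly, locally uniformly in $t\geq0$, to a strongly continuous semigroup $e^{-t\Lambda}$, and $(\mu_0+\Lambda)^{-1}$ is the limit of $(\mu_0+\Lambda_n)^{-1}$.
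\end{theorem}

\begin{theorem}[{\cite[Ch.\,4, Proposition 1.7, Theorems 2.5 and 2.7]{EK}}]
\label{ek}
A Feller semigroup $e^{-t\Lambda}$ is the transition semigroup of a strong Markov family $\{\PP_x\}$ of laws on c\`adl\`ag paths. Under these laws, $v(\omega_t)+\int_0^t\Lambda v(\omega_s)ds$ is a martingale for all $v\in D(\Lambda)$. If Feller semigroups converge strongly to a Feller semigroup, then for each $x$ the corresponding laws converge weakly in the Skorohod topology.
\end{theorem}

\section{Classes of singular drifts}

\begin{definition}
A Borel function or vector field $b\in L^2_{\loc}$ is \textit{form-bounded}, $b\in\mathbf F_\delta$, if
$$
\|b\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+c_\delta\|\varphi\|_2^2,\qquad\varphi\in W^{1,2},
$$
for some $c_\delta\geq0$. A family is \textit{uniformly form-bounded} if one pair $(\delta,c_\delta)$ serves for all its members. We write $q\in\mathbf{BMO}^{-1}$ if $q=\nabla Q$ for an anti-symmetric $Q$ with entries in ${\rm BMO}$.
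\end{definition}

\begin{definition}
We write $\{b_n\}\in[b]$ if $b_n$ are bounded and smooth, belong to $\mathbf F_\delta$ with the same $c_\delta$ as $b$, and converge to $b$ in $L^2_{\loc}$. We write $\{q_m\}\in[q]$ if $q_m=\nabla Q_m$, where $Q_m\in C^\infty\cap W^{1,\infty}$ are anti-symmetric, are bounded in ${\rm BMO}$, and converge to $Q$ in $L^s_{\loc}$ for every $s<\infty$.
\end{definition}

For example, let $\hat b_k\in C_c^\infty$ be the Friedrichs mollification of $\mathbf 1_{U_k}b$ at scale $1/k$. Then $\{\hat b_k\}\in[b]$, by Jensen's inequality and the translation invariance of $\mathbf F_\delta$.

\begin{definition}
Fix $\delta<4$, $c_\delta$ and $K$. A pair $(b,Q)$ is \textit{regular} if $b$ is bounded, smooth and in $\mathbf F_\delta$ with constant $c_\delta$, and $Q\in C^\infty\cap W^{1,\infty}$ is anti-symmetric with $\|Q\|_{\rm BMO}\leq K$. A constant is \textit{generic} if it depends only on $d$, $\delta$, $c_\delta$, $K$. The letter $C$ denotes generic constants, and further dependence is shown by subscripts.
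\end{definition}

For a regular pair the drift $b+q$ is bounded and smooth, so the classical theory applies. SDE \eqref{sde} has a unique strong solution $X$. Its transition semigroup is the Feller semigroup $e^{-t\Lambda}$, where
$$
\Lambda=\Lambda(b,q)=-\Delta+(b+q)\cdot\nabla,\qquad D(\Lambda)=(1-\Delta)^{-1}C_\infty\subset C^1_b.
$$
The law of $X_t$ has a smooth positive density $\nu=\nu_t$. It satisfies $\partial_t\nu=\Delta\nu+\dv((b+q)\nu)$ and
\begin{equation}
\label{gauss}
\nu_t(y)\leq Nt^{-d/2}e^{-|y-x|^2/(Nt)},\qquad 0<t\leq1,
\end{equation}
see \cite{A}. The constant $N$ depends on $\|b+q\|_\infty$. It serves only to justify calculations and enters no estimate.

The class of regular pairs is preserved by subtracting a constant anti-symmetric matrix from $Q$, which does not change $q$. It is also preserved by the change of variables
\begin{equation}
\label{scaling}
b\mapsto rb(x+r\,\cdot),\qquad Q\mapsto Q(x+r\,\cdot),\qquad X_t\mapsto r^{-1}(X_{r^2t}-x),\qquad 0<r\leq1.
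\end{equation}

\section{General drifts}
\label{gen_sect}

Let $\PP_x^{n,m}$ be the law on $\mathbf C$ of the solution to \eqref{sde} with drift $b_n+q_m$. The notation $\lim_{n,m}$ means that the joint limit and both iterated limits exist and coincide.

\begin{theorem}
\label{thm}
Let $d\geq3$, $b\in\mathbf F_\delta$ with $\delta<4$, $q=\nabla Q\in\mathbf{BMO}^{-1}$, and let $\{b_n\}\in[b]$, $\{q_m\}\in[q]$.

\begin{enumerate}[label=(\roman*)]
\item {\rm (Feller semigroup)} The limit $e^{-t\Lambda}=\lim_{n,m}e^{-t\Lambda(b_n,q_m)}$ exists strongly in $C_\infty$, locally uniformly in $t\geq0$, and is a Feller semigroup. The operator $\Lambda=\Lambda(b,q)$ acts by
$$
\Lambda u=-\Delta u+b\cdot\nabla u+\dv(Q\nabla u).
$$
Its domain consists of all $u\in C_\infty\cap W^{1,2}_{\loc}$ for which this distribution belongs to $C_\infty$.

\smallskip

\item {\rm (Approximation uniqueness)} The limit does not depend on $\{b_n\}$ and $\{q_m\}$. Assertions (\textit{i}) and (\textit{iii}) hold, with the same limit, if $b_n\rightarrow b$ only weakly in $L^2_{\loc}$.

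\smallskip

\item {\rm (Generalized martingale solution)} $e^{-t\Lambda}$ is the transition semigroup of a strong Markov family $\{\PP_x\}_{x\in\R^d}$ on $\mathbf C$, and $\PP_x=\lim_{n,m}\PP_x^{n,m}$ weakly. For $v\in D(\Lambda)$, the process $v(\omega_t)-v(x)+\int_0^t\Lambda v(\omega_s)ds$ is a continuous $\PP_x$-martingale.

\smallskip

\item {\rm (Weak solution)} Let $\nu_0$ be any probability measure on $\R^d$, and $\PP=\int\PP_x\,\nu_0(dx)$. For every $t$ the limit
$$
A_t=\lim_{n,m}\int_0^t(b_n+q_m)(\omega_s)ds
$$
exists in $\PP$-probability. It exists in $L^2(\PP)$ if all $b_n$, $q_m$ are supported in one ball. There is a Brownian motion $B$, relative to the completion of $\mathcal B_t$, such that $\omega_t=\omega_0-A_t+\sqrt2B_t$ a.s.
\end{enumerate}

\smallskip

\noindent In the remaining assertions $q=q_m=0$.

\smallskip

\begin{enumerate}[label=(\roman*),start=5]
\item {\rm (Classical weak solution)} For every $x$ and $t$ we have $\E_{\PP_x}\int_0^t|b(\omega_s)|ds<\infty$. Under $\PP_x$, the process $2^{-1/2}(\omega_t-x+\int_0^tb(\omega_s)ds)$ is a Brownian motion, and
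$$
v(\omega_t)-v(x)+\int_0^t(-\Delta+b\cdot\nabla)v(\omega_s)ds
$$
is a continuous martingale for all $v\in C_c^2$.

\smallskip

\item {\rm (Strong solvability)} Let $\delta<(14d)^{-2}$. Let $X^n$ solve \eqref{sde} with drift $b_n$ and a fixed Brownian motion $B$. There is a subsequence, independent of $x$, along which for every $x$ the processes $X^n$ converge a.s., locally uniformly in time, to a strong solution of \eqref{sde}.

\smallskip

\item {\rm (Uniqueness without convergence of the drifts)} Let $\tilde b_n\in\mathbf F_\delta$ be bounded and smooth, with a common $c_\delta$. Assume that for every $x$ the laws of the solutions to \eqref{sde} with drifts $\tilde b_n$ converge weakly to a solution $\mathbb Q_x$ of the martingale problem in (\textit{v}). Then $\mathbb Q_x=\PP_x$ for all $x$.

\smallskip

\item {\rm (Stochastic transport equation)} Let $\delta<(1+4rd)^{-2}$ for an integer $r\geq1$, and let $f\in W^{1,4r}$. Then the Stratonovich equation
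\begin{equation}
\label{ste}
dv+b\cdot\nabla v\,dt+\sqrt2\,\nabla v\circ dB_t=0,\qquad v(0)=f,
\end{equation}
has a unique weak solution {\rm(}Definition \ref{ste_def}{\rm)}, and
$$
\sup_{0\leq\alpha\leq1}\big\|\E|\nabla v|^{2r}\big\|_{L^{\frac2{1-\alpha}}([0,t],L^{\frac{2d}{d-2+2\alpha}})}\leq C_re^{C_rt}\|\nabla f\|_{4r}^{2r}.
$$
If $2r>d$, then for each $t$, a.s., $v(t,\cdot)$ agrees a.e.\ with a locally H\"older continuous function.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm}}
\label{proof_sect}

\subsection{Main estimates}

\begin{proposition}[Moment and occupation bounds]
\label{occ}
Let $(b,Q)$ be regular and let $X$ solve \eqref{sde}. For all $x\in\R^d$ and $T>0$, all Borel $f$, form-bounded $g$ and vector fields $F\in C_c^\infty$,
\begin{align}
\E|X_T-x|^{1/2}&\leq C(T^{1/4}+T), \label{moment}\\
\E\int_0^T|f(t,X_t)|\,dt&\leq C(1+T)\sup_{t\leq T}\|f(t,\cdot)\|_{2d}, \label{krylov}\\
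\E\int_0^T|g(X_t)|^{5/4}dt&\leq C_g(1+T), \label{fbd}\\
\bigg(\E\Big|\int_0^T\dv F(X_t)\,dt\Big|^2\bigg)^{1/2}&\leq C(1+T)\|F\|_{4d}. \label{distr}
\end{align}
Here $C_g$ depends on $g$ only through the two constants in its form-boundedness condition.
\end{proposition}

We will often use the following consequence. Let $g_n$ be uniformly form-bounded, and let $g_n\rightarrow0$ in $L^2$ (respectively, in $L^2_{\loc}$). Then
\begin{equation}
\label{small}
\E\int_0^T|g_n(X_t)|^{6/5}dt\rightarrow0
\end{equation}
uniformly over regular pairs and uniformly (respectively, locally uniformly) in $x$. Indeed, apply \eqref{krylov} to the indicator of $\{|g_n|>\varepsilon\}$. In the local case, intersect this set with a large ball and use \eqref{moment} outside the ball. It follows that $g_n(X_t)\rightarrow0$ in measure on $[0,T]\times\Omega$, with the stated uniformity. By \eqref{fbd}, the functions $|g_n(X_t)|^{6/5}$ are uniformly integrable, and \eqref{small} follows.

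\begin{proposition}[H\"older continuity]
\label{holder}
There is a generic $\alpha>0$ such that, for every regular pair and every $u\in D(\Lambda)$,
$$
[u]_\alpha:=\sup_{x\neq x'}\frac{|u(x)-u(x')|}{|x-x'|^\alpha}\leq C\big(\|u\|_\infty+\|\Lambda u\|_\infty\big).
$$
\end{proposition}

\begin{proposition}[Convergence]
\label{conv}
There is a generic $\mu_0\geq1$ with the following property. Let $(b_n,Q_n)$ be regular pairs, with operators $\Lambda_n$, such that $b_n\rightarrow b$ weakly in $L^2_{\loc}$ and $Q_n\rightarrow Q$ in $L^2_{\loc}$. Then for every $f\in C_\infty$ there is exactly one $u\in C_\infty\cap W^{1,2}_{\loc}$ satisfying
\begin{equation}
\label{weak}
\mu_0\langle u,\varphi\rangle+\langle\nabla u-Q\nabla u,\nabla\varphi\rangle+\langle b\cdot\nabla u,\varphi\rangle=\langle f,\varphi\rangle,\qquad\varphi\in C_c^\infty.
\end{equation}
Moreover, $(\mu_0+\Lambda_n)^{-1}f\rightarrow u$ in $C_\infty$, and $\|\nabla u\|_{L^2(U_R)}\leq C_R\|f\|_\infty$ for all $R$.
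\end{proposition}

These propositions are proved in Sections \ref{occ_sect}, \ref{holder_sect} and \ref{conv_sect}.

\subsection{Proof of (\textit{i}) and (\textit{ii})}

It is enough to treat one sequence $(b_n,Q_n)$ as in Proposition \ref{conv}. This covers every sequence of indices $n_k,m_k\rightarrow\infty$, and hence the joint limit. It also covers the limit in one index with the other one frozen. So the iterated limits exist and equal the joint limit.

By Proposition \ref{conv}, the resolvents converge strongly at $\mu_0$. By \eqref{moment} and the uniform continuity of $f\in C_\infty$, we have $\sup_n\|e^{-t\Lambda_n}f-f\|_\infty\rightarrow0$ as $t\downarrow0$. This gives the second hypothesis of Theorem \ref{trotter}. Hence the semigroups converge to a strongly continuous semigroup $e^{-t\Lambda}$. Their kernels are tight by \eqref{moment}, so $e^{-t\Lambda}$ is given by probability kernels.

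The resolvent $(\mu_0+\Lambda)^{-1}$ is the solution operator of \eqref{weak}. This yields the description of $\Lambda$ in (\textit{i}), which does not involve the approximations. It does not involve the choice of $Q$ either, as one sees from \eqref{anti} by mollifying $u$.

\subsection{Proof of (\textit{iii})}

Apply Theorem \ref{ek}. The set $\mathbf C$ is closed in the Skorohod space and carries all $\PP_x^{n,m}$, so it carries their limits. On $\mathbf C$ the Skorohod topology is that of locally uniform convergence.

\subsection{Proof of (\textit{iv})}

Put $\PP^k=\int\PP_x^{k,k}\nu_0(dx)$, so that $\PP^k\rightarrow\PP$ weakly. Write $\E^k$ and $\E$ for the expectations. Fix $\chi\in C_c^\infty$ and $1\leq j\leq d$, and let $h=h_{n,n'}$ be either of the functions
$$
\chi(b_n-b_{n'})_j,\qquad \chi(q_n-q_{n'})_j=\dv\big(\chi(Q_n-Q_{n'})e_j\big)-\nabla\chi\cdot(Q_n-Q_{n'})e_j.
$$
In both cases $h=\dv F+g$, where $\|F\|_{4d}\rightarrow0$ and $\|g\|_2\rightarrow0$ as $n,n'\rightarrow\infty$. The functions $g$ are uniformly form-bounded: in the second case they are bounded in $L^d$, and Sobolev's inequality applies. By the Markov property,
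$$
\E^k\Big(\int_0^t|g(\omega_s)|ds\Big)^2\leq2\Big(\sup_x\E_{\PP_x^{k,k}}\int_0^t|g(\omega_s)|ds\Big)^2.
$$
Therefore \eqref{distr} and \eqref{small} give
$$
\sup_k\E^k\Big|\int_0^th_{n,n'}(\omega_s)ds\Big|^2\rightarrow0\qquad\text{as }n,n'\rightarrow\infty.
$$
The same holds under $\PP$, since the integrals are bounded continuous functions on $\mathbf C$.

If the drifts are supported in one ball, take $\chi=1$ on it. Then $\int_0^tb_n(\omega_s)ds$ and $\int_0^tq_m(\omega_s)ds$ converge separately in $L^2(\PP)$. In general, by tightness, we can take $\chi=1$ on a ball that contains the path up to time $t$ with probability close to $1$ under $\PP$ and all $\PP^k$. So the two integrals converge in $\PP$-probability, and $A_t^n:=\int_0^t(b_n+q_n)(\omega_s)ds$ satisfy
\begin{equation}
\label{cauchy}
\sup_k\E^k\big(1\wedge|A_t^n-A_t^{n'}|\big)\rightarrow0\qquad\text{as }n,n'\rightarrow\infty.
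\end{equation}

Define $\sqrt2B_t^n=\omega_t-\omega_0+A_t^n$ and $\sqrt2B_t=\omega_t-\omega_0+A_t$. Given $s<t$, $\xi\in\R^d$ and a bounded continuous $\mathcal B_s$-measurable $G$, put
$$
Y^n=G\,\big(e^{i\xi\cdot(B_t^n-B_s^n)}-e^{-|\xi|^2(t-s)/2}\big).
$$
Since $B^k$ is a Brownian motion under $\PP^k$, we have $\E^kY^k=0$. Hence $\E Y^n=\lim_k\E^k(Y^n-Y^k)$, which tends to $0$ as $n\rightarrow\infty$ by \eqref{cauchy}. Thus $B_t-B_s$ is independent of $\mathcal B_s$ and has the law of a Brownian increment. A continuous modification of $B$ is the required Brownian motion.

\subsection{Proof of (\textit{v})}

Let $m(E)=\E_{\PP_x}\int_0^t\mathbf 1_E(\omega_s)ds$. Estimate \eqref{krylov} passes to the limit for continuous compactly supported $f$, so $m$ is absolutely continuous. Likewise, \eqref{small} passes to the limit for the bounded continuous fields $b_n-b_{n'}$, so $\{b_n\}$ is Cauchy in $L^1(m)$. A subsequence converges to $b$ a.e. Hence $b\in L^1(m)$ and
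\begin{equation}
\label{L1}
\E_{\PP_x}\int_0^t|b_n-b|(\omega_s)ds\rightarrow0.
\end{equation}
So $A_t=\int_0^tb(\omega_s)ds$ in (\textit{iv}) with $\nu_0=\delta_x$. The martingale property follows from It\^o's formula.

\subsection{Proof of (\textit{vii})}

The fields $\tilde b_n$ are bounded in $L^2_{\loc}$. A subsequence converges weakly to some $\tilde b$, and $\tilde b\in\mathbf F_\delta$ by weak lower semicontinuity. By (\textit{ii}), $\{\mathbb Q_x\}$ is the Markov family of $\Lambda(\tilde b,0)$. It remains to show that the set $E=\{b\neq\tilde b\}$ is Lebesgue null.

By (\textit{v}) applied to $\tilde b$, the law $\mathbb Q_x$ solves the martingale problems for both $b$ and $\tilde b$. So, for $v\in C_c^2$, the process $\int_0^t((b-\tilde b)\cdot\nabla v)(\omega_s)ds$ is a continuous martingale of finite variation, and therefore vanishes. Taking $v$ linear on large balls, we see that $\mathbb Q_x$-a.s.\ the path spends zero time in $E$.

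Let $E_0\subset E$ be compact, and choose $f_j\in C_\infty$ with $1\geq f_j\downarrow\mathbf 1_{E_0}$. Then
$$
u_j(x):=(\mu_0+\Lambda(\tilde b,0))^{-1}f_j(x)=\E_{\mathbb Q_x}\int_0^\infty e^{-\mu_0t}f_j(\omega_t)dt\downarrow0\qquad\text{for every }x.
$$
By Proposition \ref{conv} the gradients $\nabla u_j$ are bounded in $L^2_{\loc}$, so they tend to $0$ weakly. Now \eqref{weak} gives $\langle\mathbf 1_{E_0},\varphi\rangle=\lim_j\langle f_j,\varphi\rangle=0$ for all $\varphi\in C_c^\infty$. Thus $|E_0|=0$, and so $|E|=0$.

\smallskip

Assertions (\textit{vi}) and (\textit{viii}) are proved in Appendix \ref{app}. \hfill\qed

\section{Proof of Proposition \ref{occ} (Moment and occupation bounds)}
\label{occ_sect}

By the Markov property and the triangle inequality, it suffices to consider $T\leq1$. We may assume that $x=0$ and that $Q$ has mean zero on $U_1$. Put $\phi(y)=(1+|y|^2)^{1/4}$. For the density $\nu=\nu_t$ of $X_t$, $0<t\leq1$, define
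$$
M=\langle\phi\nu\rangle,\qquad H=\langle\nu\log\nu\rangle,\qquad I=\Big\langle\frac{|\nabla\nu|^2}{\nu}\Big\rangle=4\|\nabla\sqrt\nu\|_2^2,\qquad J=1+I.
$$
All four bounds will follow from
\begin{equation}
\label{key}
M(1)+\int_0^1J^{5/8}dt\leq C.
\end{equation}

\textit{Step 1: what $J$ controls.} Sobolev's inequality for $\sqrt\nu$ gives $\|\nu\|_{d/(d-2)}\leq CJ$. So, by H\"older's inequality,
\begin{equation}
\label{sob}
\langle|f|\nu\rangle\leq\|f\|_{2d}\|\nu\|_1^{3/4}\|\nu\|_{d/(d-2)}^{1/4}\leq C\|f\|_{2d}J^{1/4}.
\end{equation}
Taking $f=|F|^2$ and $f=\nu^{1/(2d)}$, we obtain
\begin{equation}
\label{sob2}
\langle|F||\nabla\nu|\rangle\leq\langle|F|^2\nu\rangle^{1/2}J^{1/2}\leq C\|F\|_{4d}J^{5/8},\qquad H\leq2d\,\langle\nu^{1/(2d)}\nu\rangle\leq CJ^{1/4}.
\end{equation}
The form-boundedness of $b$ and $g$, tested on $\sqrt\nu$, gives
\begin{equation}
\label{fisher}
\langle|b|^2\nu\rangle\leq\frac\delta4I+c_\delta,\qquad\langle|g|^2\nu\rangle\leq C_gJ.
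\end{equation}

\textit{Step 2: proof of \eqref{key}.} Since $\dv q=0$, the equation for $\nu$ and \eqref{fisher} yield
\begin{equation}
\label{dH}
H'=-I-\langle b,\nabla\nu\rangle\leq-\frac12I+\frac12\langle|b|^2\nu\rangle\leq-\kappa J+C,\qquad\kappa:=\frac{4-\delta}8>0.
\end{equation}
(To justify the identity, multiply the equation by $(1+\log\nu)\eta^2(y/R)$, where $\eta$ is a cutoff function, and let $R\rightarrow\infty$. The drift is bounded, and by \eqref{gauss} so is $\langle\nu(1+\log^2\nu)\rangle$, locally in $t>0$. Cauchy-Schwarz then shows that $I$ is locally integrable on $(0,1]$ and that the terms containing $\nabla\eta$ vanish in the limit.)

Next, $\Delta\phi$ is bounded and $|\nabla\phi|\leq(1+|y|^2)^{-1/4}$. Hence $\|Q\nabla\phi\|_{4d}\leq C$ by \eqref{JN}. By \eqref{anti}, \eqref{sob2} and \eqref{fisher},
\begin{equation}
\label{dM}
M'=\langle\Delta\phi-b\cdot\nabla\phi,\nu\rangle+\langle Q\nabla\phi,\nabla\nu\rangle\leq CJ^{5/8}.
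\end{equation}
Now consider
\begin{equation}
\label{Theta}
\Theta(t)=2M(t)+\sqrt t\,H(t).
\end{equation}
By Young's inequality, for every $\varepsilon>0$,
\begin{equation}
\label{young}
J^{5/8}+t^{-1/2}J^{1/4}=(\sqrt tJ)^{5/8}t^{-5/16}+(\sqrt tJ)^{1/4}t^{-5/8}\leq\varepsilon\sqrt tJ+C_\varepsilon t^{-5/6}.
\end{equation}
So \eqref{dH}, \eqref{dM} and the bound on $H$ in \eqref{sob2} give
$$
\Theta'\leq-\kappa\sqrt tJ+C\big(J^{5/8}+t^{-1/2}J^{1/4}\big)\leq-\frac\kappa2\sqrt tJ+Ct^{-5/6}.
$$
By \eqref{gauss}, $M(t)\rightarrow1$ as $t\downarrow0$ and $H(t)\leq\log(Nt^{-d/2})$. Thus $\limsup_{t\downarrow0}\Theta(t)\leq2$, whatever $N$ is. Integrating, we get
$$
2M(1)+H(1)+\frac\kappa2\int_0^1\sqrt tJ\,dt\leq C.
$$
The elementary inequality $a\log a+a\phi\geq-e^{-\phi}$, $a>0$, shows that $H+M\geq-\langle e^{-\phi}\rangle$. Hence $M(1)$ and $\int_0^1\sqrt tJ\,dt$ are at most $C$. Together with \eqref{young}, this proves \eqref{key}.

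\smallskip

\textit{Step 3: conclusion.} The bound $M(1)\leq C$, applied after the change of variables \eqref{scaling} with $r=\sqrt T$, gives \eqref{moment}. Integrating \eqref{sob} in time gives \eqref{krylov}. Since $\langle|g|^{5/4}\nu\rangle\leq\langle|g|^2\nu\rangle^{5/8}\leq C_gJ^{5/8}$, we also get \eqref{fbd}.

To prove \eqref{distr}, put
$$
Z=\int_0^T\dv F(X_t)dt,\qquad u(t)=\int_0^{T-t}e^{-s\Lambda}\dv F\,ds.
$$
We have $|\langle\dv F,\nu\rangle|\leq C\|F\|_{4d}J^{5/8}$ by \eqref{sob2}, and $\int_0^1J^{5/8}dt\leq C$ for every starting point. Hence $\|u(t)\|_\infty\leq C\|F\|_{4d}$. By It\^o's formula, $Z=u(0,x)+\sqrt2\int_0^T\nabla u(t,X_t)\cdot dB_t$, so
$$
2\int_0^T\langle|\nabla u|^2\nu\rangle dt\leq\E Z^2.
$$
On the other hand, by the Markov property and integration by parts,
$$
\E Z^2=2\int_0^T\langle\dv F,u\nu\rangle dt=-2\int_0^T\langle F\cdot\nabla u,\nu\rangle dt-2\int_0^T\langle uF,\nabla\nu\rangle dt.
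$$
Apply Cauchy-Schwarz and \eqref{sob} to the first term, and \eqref{sob2} to the second. By \eqref{key}, we obtain
$$
\E Z^2\leq C\|F\|_{4d}(\E Z^2)^{1/2}+C\|F\|_{4d}^2,
$$
which implies \eqref{distr}. \hfill\qed

\section{Proof of Proposition \ref{holder} (H\"older continuity)}
\label{holder_sect}

The operator $S=(1+\Lambda)^{-1}$ is given by a probability kernel $S(z,dy)$. Integrating \eqref{moment} and \eqref{krylov} against $e^{-T}dT$, we obtain for all $z$ and all Borel sets $E$
\begin{equation}
\label{S}
\int|y-z|^{1/2}S(z,dy)\leq C,\qquad S(z,E)\leq C|E|^{1/(2d)}.
\end{equation}

\begin{lemma}[Overlap]
\label{overlap}
There is a generic $\varepsilon\in(0,1)$ such that, for $|x-x'|\leq1$, the positive and the negative parts of the measure $S^2(x,\cdot)-S^2(x',\cdot)$ have mass at most $1-\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $x=0$ and that $Q$ has mean zero on $U_1$. We have to show that $|S^2f(x)-S^2f(x')|\leq1-\varepsilon$ for smooth $0\leq f\leq1$. By \eqref{S}, there is a generic $R$ such that $S(z,U_R)\geq\frac34$ for $|z|\leq1$. Replacing $f$ by $1-f$ if necessary, we may assume that $u:=Sf\geq\frac12$ on at least half of $U_R$.

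The function $u$ is smooth and positive, and $u+\Lambda u=f\geq0$. Fix $0\leq\eta\in C_c^\infty$ equal to $1$ on $U_R$. Multiply this inequality by $\eta^2/u$ and integrate by parts. By \eqref{anti}, the term quadratic in $\nabla u$ does not contain $Q$, and we get
$$
\|\eta\nabla\log u\|_2^2\leq\|\eta\|_2^2+\|\eta\nabla\log u\|_2\,\big\|2(1+|Q|)|\nabla\eta|+|b|\eta\big\|_2.
$$
The last norm is at most $C$, by \eqref{JN} and $b\in\mathbf F_\delta$. Hence $\|\nabla\log u\|_{L^2(U_R)}\leq C$.

The function $(\log\frac1{2u})_+$ vanishes on half of $U_R$. By Poincar\'e's inequality, its norm in $L^2(U_R)$ is at most $C$. Therefore
$$
|U_R\cap\{u<2\varepsilon\}|\leq C|\log4\varepsilon|^{-2},\qquad0<\varepsilon<\tfrac14.
$$
By \eqref{S}, for a small generic $\varepsilon$ this set has $S(z,\cdot)$-measure at most $\frac14$. So $S(z,\{u\geq2\varepsilon\})\geq\frac12$ for $|z|\leq1$. Thus the values of $S^2f=Su$ at $x$ and $x'$ both lie in $[\varepsilon,1]$.
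\end{proof}

Let $u\in D(\Lambda)$ and $0<\alpha<\frac12$. Since $u\in C_b^1$, the seminorm $[u]_\alpha$ is finite. Take $x\neq x'$ with $r:=|x-x'|\leq1$, and put $S_r=(1+r^2\Lambda)^{-1}$. Since $u-S_ru=r^2S_r\Lambda u$,
\begin{equation}
\label{approx}
\|u-S_r^2u\|_\infty\leq2r^2\|\Lambda u\|_\infty.
\end{equation}
Let $\pi^\pm$ be the positive and the negative parts of $S_r^2(x,\cdot)-S_r^2(x',\cdot)$, and let $m$ be their common mass. Put $\pi=m^{-1}\pi^+\otimes\pi^-$, or $\pi=0$ if $m=0$. The marginals of $\pi$ are $\pi^+\leq S_r^2(x,\cdot)$ and $\pi^-\leq S_r^2(x',\cdot)$. The change of variables \eqref{scaling} turns $S_r$ into the operator $S$ of another regular pair. So Lemma \ref{overlap} and \eqref{S} give
$$
m\leq1-\varepsilon,\qquad\iint|y-y'|^{1/2}\pi(dy,dy')\leq C_0r^{1/2}
$$
with a generic $C_0$. By H\"older's inequality,
$$
|S_r^2u(x)-S_r^2u(x')|=\Big|\iint\big(u(y)-u(y')\big)d\pi\Big|\leq[u]_\alpha\iint|y-y'|^\alpha d\pi\leq\theta\,[u]_\alpha r^\alpha,
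$$
where $\theta=(1-\varepsilon)^{1-2\alpha}C_0^{2\alpha}$. Fix a generic $\alpha$ so small that $\theta<1$. Using \eqref{approx} when $|x-x'|\leq1$, and the trivial bound otherwise, we arrive at
$$
[u]_\alpha\leq\theta[u]_\alpha+4\|\Lambda u\|_\infty+2\|u\|_\infty.
$$
It remains to move the first term to the left-hand side. \hfill\qed

\section{Proof of Proposition \ref{conv} (Convergence)}
\label{conv_sect}

The value of $\mu_0\geq1$ is chosen in Step 3. Put $u_n=(\mu_0+\Lambda_n)^{-1}f$. By \eqref{anti}, $u_n$ satisfies \eqref{weak} with coefficients $b_n$, $Q_n$, for all compactly supported $\varphi\in W^{1,2}$. We will apply \eqref{CLMS} to a function in $W^{1,2}_{\loc}$ paired with functions supported in a fixed ball. This is legitimate, since the former can be cut off outside that ball.

\smallskip

\textit{Step 1: compactness.} We have $\|u_n\|_\infty\leq\|f\|_\infty$ and $\|\Lambda_nu_n\|_\infty\leq2\|f\|_\infty$. So the functions $u_n$ are equicontinuous by Proposition \ref{holder}. By \eqref{moment},
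$$
|u_n(x)|\leq\sup_{|y-x|\leq R}|f(y)|+CR^{-1/2}\|f\|_\infty,\qquad R>0,
$$
so they vanish at infinity uniformly. Hence $\{u_n\}$ is relatively compact in $C_\infty$. For $\eta\in C_c^\infty$, the test function $\eta^2u_n$ gives
$$
\|\eta\nabla u_n\|_2^2\leq\|f\|_\infty^2\|\eta\|_2^2+\|f\|_\infty\|\eta\nabla u_n\|_2\,\big\|2(1+|Q_n|)|\nabla\eta|+|b_n\eta|\big\|_2.
$$
In this estimate we may subtract from $Q_n$ its mean on $U_1$. Thus $\|\eta\nabla u_n\|_2\leq C_\eta\|f\|_\infty$.

\smallskip

\textit{Step 2: every limit point solves \eqref{weak}.} Suppose that $h_n:=u_n-u\rightarrow0$ in $C_\infty$ along a subsequence. By Step 1, $u\in W^{1,2}_{\loc}$, the asserted gradient bound holds, and $h_n\rightarrow0$ weakly in $W^{1,2}_{\loc}$. If $b_n\rightarrow b$ strongly, this is already enough to pass to the limit in the equation. For weakly convergent $b_n$ it suffices to show that $\nabla h_n\rightarrow0$ in $L^2_{\loc}$.

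Since $f-\mu_0u_n-b_n\cdot\nabla u_n$ is bounded in $L^1_{\loc}$, the test function $\eta^2h_n$ gives
$$
\langle\nabla u_n-Q_n\nabla u_n,\nabla(\eta^2h_n)\rangle\rightarrow0.
$$
We also have $\langle\nabla u-Q_n\nabla u,\nabla(\eta^2h_n)\rangle\rightarrow0$. Indeed, $\eta^2h_n\rightarrow0$ weakly in $W^{1,2}$, so this is true with a smooth function in place of $u$, and it extends to $u$ by density and \eqref{CLMS}. By \eqref{anti}, the difference of the two expressions equals $\|\eta\nabla h_n\|_2^2+O(\|h_n\|_\infty)$. Hence $\|\eta\nabla h_n\|_2\rightarrow0$.

\smallskip

\textit{Step 3: uniqueness.} Note that $b\in\mathbf F_\delta$ with constant $c_\delta$, by weak lower semicontinuity. Since $\delta<4$, we can fix $p\geq2$ such that
$$
\varepsilon:=\frac{4(p-1)}{p^2}-\frac{2\sqrt\delta}p>0.
$$
Put $\mu_0=1+c_\delta/(4\varepsilon)$. Let $u\in C_\infty\cap W^{1,2}_{\loc}$ solve \eqref{weak} with $f=0$, and let $k>0$. The functions $\varphi=(u-k)_+^{p-1}$ and $w=(u-k)_+^{p/2}$ have compact support and belong to $W^{1,2}$. Test \eqref{weak} with mollifications $\varphi_j$ of $\varphi$. By form-boundedness, $b\varphi_j\rightarrow b\varphi$ in $L^2$. Since $\nabla\varphi$ is parallel to $\nabla u$, we have $Q_n\nabla u\cdot\nabla\varphi=0$. So, by \eqref{CLMS},
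$$
|\langle Q\nabla u,\nabla\varphi_j\rangle|=\lim_n|\langle Q_n\nabla u,\nabla(\varphi_j-\varphi)\rangle|\leq C_{u,k}\|\nabla(\varphi_j-\varphi)\|_2\rightarrow0.
$$
As $u\varphi\geq w^2$, we obtain in the limit
$$
\mu_0\|w\|_2^2+\frac{4(p-1)}{p^2}\|\nabla w\|_2^2\leq\frac2p\|bw\|_2\|\nabla w\|_2\leq\frac{2\sqrt\delta}p\|\nabla w\|_2^2+\sqrt{c_\delta}\,\|w\|_2\|\nabla w\|_2.
$$
The last term is at most $\varepsilon\|\nabla w\|_2^2+(\mu_0-1)\|w\|_2^2$, so $w=0$. Thus $u\leq k$ for every $k>0$. The same applies to $-u$, so $u=0$.

The relatively compact sequence $\{u_n\}$ therefore has a single limit point, namely the unique solution of \eqref{weak}. \hfill\qed

\appendix

\section{Strong solutions and the stochastic transport equation}
\label{app}

Here $q=0$. Both remaining assertions rest on one energy estimate.

\subsection{Moments of the gradient}

Assume for now that $b\in\mathbf F_\delta\cap C_c^\infty$ and $f\in C_c^\infty$. Let $\Phi_{s,t}(y)$ be the value at time $t$ of the solution to \eqref{sde} that starts from $y$ at time $s$. The classical solution of \eqref{ste} is $v(t)=f\circ\Psi_t^{-1}$, where $\Psi$ is the flow of $dY=b(Y)dt+\sqrt2dB$, see \cite[Section 6.1]{Ku}. Reversing time shows that $v(t)$ has the same law as $f\circ\Phi_{0,t}$.

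\begin{lemma}
\label{grad}
Let $\ell\geq2$ be even, $p\geq2$, and
$$
\theta:=\frac{\ell p\sqrt\delta}2\Big(1+\frac{1+\sqrt d}{\sqrt{p-1}}\Big)<1.
$$
Then $G=\E|\nabla v|^\ell$ satisfies
$$
\sup_{t\leq T}\|G(t)\|_p^p+\int_0^T\|G(t)\|^p_{pd/(d-2)}dt\leq C_{\ell,p}e^{C_{\ell,p}T}\|\nabla f\|_{\ell p}^{\ell p}.
$$
\end{lemma}

\begin{proof}
Consider the symmetric tensor $V=\E(\nabla v)^{\otimes\ell}$, with the Euclidean norm $|V|$. Then $G\leq d^{\ell/4}|V|$ and $|V(0)|=|\nabla f|^\ell$. The derivatives of $v(t)$ have non-random bounds, and its support lies in a ball of radius $C_{b,f,t}+\sqrt2|B_t|$. So $V$ is smooth and rapidly decreasing. Differentiating \eqref{ste}, using the product rule and taking expectations, we find
$$
(\partial_t-\Delta+b\cdot\nabla)V_{i_1\dots i_\ell}=-\sum_{j=1}^\ell\sum_{k=1}^d(\nabla_{i_j}b_k)V_{i_1\dots i_{j-1}\,k\,i_{j+1}\dots i_\ell},
$$
where, in this proof, $b_k$ are the components of $b$. Put
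$$
a^2=\langle|V|^{p-2}|\nabla V|^2\rangle,\qquad e^2=\big\langle|V|^{p-2}\big|\nabla|V|\big|^2\big\rangle,\qquad D^2=a^2+(p-2)e^2.
$$
Since $e\leq a$, we have $a\leq D$ and $\sqrt{p-1}\,e\leq D$. Multiply the system by $|V|^{p-2}V$ and move the derivative off $b$. With $\beta$ running over the multi-indices of length $\ell-1$,
\begin{align*}
\frac1p\frac d{dt}\|V\|_p^p+D^2&=-\big\langle b\cdot\nabla|V|,|V|^{p-1}\big\rangle+\ell\sum_{i,k,\beta}\big\langle b_k,\nabla_i\big(|V|^{p-2}V_{k\beta}V_{i\beta}\big)\big\rangle\\
&\leq\big\|b|V|^{p/2}\big\|_2\Big(e+\ell\big((p-2)e+a+\sqrt d\,a\big)\Big)\\
&\leq\Big(\frac{p\sqrt\delta}{2\sqrt{p-1}}D+\sqrt{c_\delta}\,\|V\|_p^{p/2}\Big)\,\ell\big(\sqrt{p-1}+1+\sqrt d\big)D.
\end{align*}
The last line equals $\theta D^2+C_{\ell,p}\|V\|_p^{p/2}D$. The claim follows from Young's and Gronwall's inequalities, and Sobolev's inequality for $|V|^{p/2}$.
\end{proof}

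\subsection{Proof of (\textit{vi})}

Take $\ell=6$ and $p=2d$. For $d\geq3$ we have $1+\sqrt d\leq\frac43\sqrt{2d-1}$, so $\theta\leq14d\sqrt\delta<1$. Let $\Phi^k$ be the flow for the drift $\hat b_k$, and let $f\in C_c^\infty$, $t\leq T$. After subtracting $\sqrt2B$, the equations for $X^n$ and $\Phi^k$ become ODEs. Differentiating $f(\Phi^k_{s,t}(X^n_s))$ in $s$ gives the Alekseev-Gr\"obner formula
$$
f(X_t^n)-f(\Phi^k_{0,t}(x))=\int_0^t\nabla(f\circ\Phi^k_{s,t})(X_s^n)\cdot(\hat b_k-b_n)(X_s^n)\,ds.
$$
The map $\Phi^k_{s,t}$ is independent of $X_s^n$. Let $G_k$ be the function of Lemma \ref{grad} for the drift $\hat b_k$. By \eqref{krylov} and that lemma,
$$
\E\int_0^t|\nabla(f\circ\Phi^k_{s,t})(X_s^n)|^6ds=\E\int_0^tG_k(t-s,X_s^n)ds\leq C_{f,T}.
$$
Now H\"older's inequality and \eqref{small} show that $\E|f(X_t^n)-f(\Phi^k_{0,t}(x))|\rightarrow0$ as $n,k\rightarrow\infty$. Consequently,
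\begin{equation}
\label{f_cauchy}
\sup_{t\leq T}\E|f(X_t^n)-f(X_t^{n'})|\rightarrow0\qquad\text{as }n,n'\rightarrow\infty,
\end{equation}
locally uniformly in $x$. Next, by the equations for $X^n$ and $X^{n'}$,
$$
\sup_{t\leq T}|X_t^n-X_t^{n'}|\leq\int_0^T\Big(|b_n-\hat b_k|(X_s^n)+|\hat b_k(X_s^n)-\hat b_k(X_s^{n'})|+|\hat b_k-b_{n'}|(X_s^{n'})\Big)ds.
$$
Apply \eqref{f_cauchy} to the components of $\hat b_k$ in the middle term, and \eqref{small} to the other two terms. Letting $n,n'\rightarrow\infty$ and then $k\rightarrow\infty$, we get $\E\sup_{t\leq T}|X^n_t-X^{n'}_t|\rightarrow0$, locally uniformly in $x$.

So we can choose $n_j\uparrow\infty$ such that $\E\sup_{t\leq j}|X_t^{n_{j+1}}-X_t^{n_j}|\leq2^{-j}$ for $|x|\leq j$. For every $x$, the processes $X^{n_j}$ converge a.s., locally uniformly in time. The limit $X$ is an adapted Borel functional of $B$, and has law $\PP_x$ by (\textit{iii}). The same three-term splitting, with \eqref{L1} for $\{\hat b_k\}$ used in the last term, shows that $\E\int_0^T|b_n(X_s^n)-b(X_s)|ds\rightarrow0$. Hence $X$ solves \eqref{sde}. \hfill\qed

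\subsection{Proof of (\textit{viii})}

Put $\psi(y)=\exp(-\sqrt{1+|y|^2})$. The integrability requirement in the next definition is weaker than the one in \cite{KSS}, so our uniqueness statement includes theirs.

\begin{definition}
\label{ste_def}
A \textit{weak solution} of \eqref{ste} is a progressively measurable random field $v$ such that $\E\int_0^t\langle(v^2+|\nabla v|^2)\psi^2\rangle ds<\infty$ for all $t$, and, for all $t$ and $\varphi\in C_c^\infty$, a.s.
\begin{equation}
\label{ste_weak}
\langle v(t),\varphi\rangle=\langle f,\varphi\rangle+\int_0^t\big(\langle v,\Delta\varphi\rangle-\langle b\cdot\nabla v,\varphi\rangle\big)ds+\sqrt2\int_0^t\langle v\nabla\varphi\rangle\cdot dB_s.
\end{equation}
\end{definition}

\textit{Existence.} Take $\ell=2r$ and $p=2$. Then $\theta=2r(2+\sqrt d)\sqrt\delta\leq4rd\sqrt\delta<1$. Let $v_k$ be the classical solutions with drifts $\hat b_k$ and initial data $f_k\in C_c^\infty$, where $f_k\rightarrow f$ in $W^{1,4r}$. Lemma \ref{grad} gives the estimate of (\textit{viii}) for $v_k$ at $\alpha=0$ and $\alpha=1$. H\"older's inequality gives it for the other $\alpha$. The function $z=\E v_k^{2r}$ solves $\partial_tz=\Delta z-\hat b_k\cdot\nabla z$. Testing with $z$ and using $\delta<1$, we get $\|z(t)\|_2\leq e^{Ct}\|f_k\|_{4r}^{2r}$.

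Therefore a subsequence of $\{v_k\}$ converges weakly in $L^2([0,T]\times\Omega;W^{1,2}(U_R))$, for all $T$ and $R$, to a progressively measurable $v$. The right-hand side of \eqref{ste_weak} is linear in $v$, and $\hat b_k\varphi\rightarrow b\varphi$ in $L^2$, so it converges weakly in $L^2(\Omega)$. Hence $v_k(t)$ converges weakly in $L^2(\Omega;W^{1,2}(U_R))$ for every $t$. We take this limit as the version of $v(t)$. Then \eqref{ste_weak} holds. The estimates pass to $v$ by weak lower semicontinuity of norms. In particular, $v(t)\in W^{1,2r}_{\loc}$ a.s., and Morrey's embedding gives H\"older continuity when $2r>d$.

\smallskip

\textit{Uniqueness.} Let $v$ be a weak solution with $f=0$, and let $\beta(s)=s^2/(1+s^2)$. Denote mollification in space by a subscript $\varepsilon$. By It\^o's formula,
$$
d\beta(v_\varepsilon)=\big(\Delta\beta(v_\varepsilon)-\beta'(v_\varepsilon)(b\cdot\nabla v)_\varepsilon\big)dt-\sqrt2\,\nabla\beta(v_\varepsilon)\cdot dB_t.
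$$
Here $\beta'$ is bounded and $b\cdot\nabla v\in L^1([0,T]\times\Omega\times U_R)$. So we can test against $\varphi$, take expectations and let $\varepsilon\downarrow0$. It follows that $z=\E\beta(v)$ is a weak solution of $\partial_tz=\Delta z-b\cdot\nabla z$ with $z(0)=0$. The function $w=z\psi$ belongs to $L^2([0,T],W^{1,2})$. Since $|\nabla\psi|+|\Delta\psi|\leq C\psi$, it satisfies
$$
|\partial_tw-\Delta w+b\cdot\nabla w|\leq C\big(|\nabla w|+|w|+|bw|\big).
$$
By form-boundedness, $\partial_tw\in L^2([0,T],W^{-1,2})$. We may therefore test with $w$:
$$
\frac12\frac d{dt}\|w\|_2^2+(1-\sqrt\delta)\|\nabla w\|_2^2\leq C\|w\|_2\big(\|\nabla w\|_2+\|w\|_2\big).
$$
By Gronwall's inequality $w=0$. Hence $v=0$. \hfill\qed

\end{document}
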